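# A discrete variational identity on arbitrary matrix Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational identity is proved for every local solution of the stationary discrete zero curvature equation with an invertible spectral matrix, on an arbitrary matrix Lie algebra. It needs no homogeneity, uniqueness, multiplier or dressing hypothesis, and no bilinear form. It yields a necessary and sufficient condition for the identities of Tu and Ma to hold, together with formulas for their constant $\gamma$. As an application, the Volterra lattice with values in a finite-dimensional commutative algebra is shown to be Hamiltonian exactly when the algebra is Frobenius. In particular, its coupling with two copies of its linearization has no Hamiltonian structure.

## 1 Introduction

Integrable couplings [1] arise from zero curvature equations on semi-direct sums of Lie algebras [2]. The Killing form of such an algebra is degenerate, so Tu's trace identity [3] does not supply their Hamiltonians. Identities based on other bilinear forms were therefore developed, in [4, 5] for continuous problems and by Ma [6] for discrete ones.

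Let $u=(u_1,\dots,u_q)^T$ be the potential, $E$ the shift operator, $D=E-1$ and $f^{(k)}=E^kf$. Each $u^{(k)}$ ranges over a fixed domain of $\mathbb C^q$. We denote by $\mathcal B$ the field of *local functions*, that is, meromorphic functions of finitely many $u^{(k)}$, and put
$$F=\mathcal B((\lambda^{-1})),\qquad \mathbb K=\mathbb C((\lambda^{-1}))=\{f\in F\mid Ef=f\}.$$
The field $F$ is complete for the norm $|f|=2^{\deg_\lambda f}$, and $|Ef|=|f|$. The derivations $\partial_{i,k}=\partial/\partial u_i^{(k)}$ satisfy $\partial_{i,k}E=E\partial_{i,k-1}$. Since each coefficient of $f\in F$ is local,
$$\partial_{i,k}f\to0\quad\text{as }k\to\pm\infty. \tag{1.1}$$
The functional $\sum_n f$ is the class of $f$ modulo $DF$, and
$$\frac{\delta}{\delta u_i}\sum_n f=\sum_{k\in\mathbb Z}E^{-k}\partial_{i,k}f .$$

A prime denotes the Gateaux derivative and a dagger the adjoint. A system $u_t=K$ is *Hamiltonian* if $K=J\,\delta\mathcal H/\delta u$, where $J$ is a skew-symmetric matrix difference operator over $\mathcal B$ whose bracket satisfies the Jacobi identity. A Hamiltonian flow preserves its Poisson structure (see [7, 8]):
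$$J_t=K'J+JK'^\dagger , \tag{1.2}$$
where $J_t=J'[K]$.

Consider a spectral problem $E\phi=U(u,\lambda)\phi$ with $U$ invertible. Its stationary zero curvature equation is
$$(EW)U=UW. \tag{1.3}$$
With $V=WU^{-1}$ and a bilinear form $B$, the identity of [6] reads
$$\frac{\delta}{\delta u}\sum_n B(V,U_\lambda)=\lambda^{-\gamma}\frac{\partial}{\partial\lambda}\lambda^{\gamma}B\Bigl(V,\frac{\partial U}{\partial u}\Bigr). \tag{1.4}$$
It is derived there under three hypotheses:

- $U$ and $V$ are homogeneous in rank;
- solutions of a given rank are unique up to a constant factor;
- $B$ is non-degenerate and symmetric, and $B(X,YZ)=B(XY,Z)$.

If $B(W,W)\neq0$, then $\gamma=-\frac\lambda2\partial_\lambda\ln B(W,W)$. The proof uses a multiplier $\Lambda$ with $U_\lambda=\Lambda U-U(E^{-1}\Lambda)$. This equation gives $B(V,U_\lambda)=D\,B(W,E^{-1}\Lambda)$. So $\Lambda$ is nonlocal whenever the functional is nonzero, and uniqueness has to be assumed beyond the class of local solutions.

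A second approach treats solutions obtained by dressing, that is, by formal diagonalization of the spectral problem; see [9] and, for lattices, [10, 11]. The closest recent work is that of Zhang [12]. It derives continuous and discrete identities, also for color Lie algebras, under explicit multiplier and normalization hypotheses. It determines $\gamma$ on central dressing branches, even where the quadratic formula is unavailable, and describes several branches by a stationary connection.

This leaves the question of what holds for an arbitrary local solution on an arbitrary Lie algebra. We show that a solution $\Gamma$ in the dual of the algebra always satisfies
$$\frac{\delta}{\delta u}\sum_n\langle\Gamma,U^{-1}U_\lambda\rangle=\Bigl\langle\Gamma,\frac{\partial}{\partial\lambda}\Bigl(U^{-1}\frac{\partial U}{\partial u}\Bigr)^{0}\Bigr\rangle ,$$
where $X\mapsto X^0$ is a projection determined by $U$ alone. This identity decides exactly when (1.4) is true. It also covers cases in which no $\gamma$ exists and no other local solution accounts for the discrepancy.

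Section 2 proves the identity and the criterion for $\gamma$. Section 3 specializes them to bilinear forms and gives an example in which (1.4) fails. Section 4 determines which algebra-valued couplings of the Volterra lattice are Hamiltonian. Section 5 contains some final remarks.

## 2 A discrete variational identity without bilinear forms

Let $\mathfrak g\subseteq \mathrm{gl}(N,\mathbb C)$ be a Lie algebra, and let $\langle\cdot,\cdot\rangle$ be the pairing of $\mathfrak g_F^*=\mathfrak g^*\otimes F$ with $\mathfrak g_F=\mathfrak g\otimes F$. The coadjoint action is given by
$$\langle X\cdot\Gamma,Y\rangle=-\langle\Gamma,[X,Y]\rangle=-\langle Y\cdot\Gamma,X\rangle. \tag{2.1}$$
Throughout, $U\in \mathrm{GL}(N,F)$ depends on finitely many $u^{(k)}$ and is a spectral matrix for $\mathfrak g$, meaning that
$$U^{-1}\mathfrak g_FU=\mathfrak g_F,\qquad \eta:=U^{-1}U_\lambda\in\mathfrak g_F,\qquad T_{i,k}:=U^{-1}\partial_{i,k}U\in\mathfrak g_F .$$
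These conditions hold automatically if $U\in G(F)$ for an algebraic group $G$ with Lie algebra $\mathfrak g$. In particular, they hold when $\mathfrak g$ is closed under multiplication and $U\in\mathfrak g_F$.

Define $\sigma$ on $\mathfrak g_F$ and $\mathfrak g_F^*$ by
$$\sigma X=U^{-1}(EX)U,\qquad\langle\sigma\Gamma,\sigma X\rangle=E\langle\Gamma,X\rangle .$$
Then $\sigma$ preserves brackets, and $\sigma(X\cdot\Gamma)=\sigma X\cdot\sigma\Gamma$. Equation (1.3) says that $\sigma W=W$. Accordingly, we call $\Gamma\in\mathfrak g_F^*$ a *stationary solution* if $\sigma\Gamma=\Gamma$.

Explicitly, this means $\langle\Gamma,Y\rangle=\langle E\Gamma,UYU^{-1}\rangle$ for all $Y\in\mathfrak g$. Differentiating this relation gives
$$\partial_{i,k}\Gamma=\sigma\,\partial_{i,k-1}\Gamma-T_{i,k}\cdot\Gamma,\qquad \Gamma_\lambda=\sigma\Gamma_\lambda-\eta\cdot\Gamma. \tag{2.2}$$
We also put
$$\theta_i=\sum_k\sigma^{-k}T_{i,k}.$$
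The sum is finite. For $U=U(u,\lambda)$ it is simply $U^{-1}\partial U/\partial u_i$.

The next lemma is a coarse form of the known slope decomposition of difference modules [13, Ch. 14]. We include a proof.

**Lemma 2.1.** *Let $M$ be a finite-dimensional $F$-space, and $\sigma$ an additive bijection of $M$ with $\sigma(fx)=(Ef)\sigma x$. Then $M=M^-\oplus M^0\oplus M^+$, where*
$$M^\pm=\{x\mid\sigma^kx\to0\text{ as }k\to\pm\infty\},\qquad M^0=\{x\mid(\sigma^kx)_{k\in\mathbb Z}\text{ is bounded}\}.$$

*Proof.* Let $M^b$ consist of those $x$ for which $(\sigma^{-k}x)_{k\ge0}$ is bounded. Since $E$ is an isometry, all four sets are subspaces invariant under $\sigma^{\pm1}$. It suffices to prove $M=M^+\oplus M^b$, because the same statement for $\sigma^{-1}$ on $M^b$ gives $M^b=M^-\oplus M^0$.

Expansion in a basis of $M^+$ shows that $\sigma^k\to0$ uniformly on bounded subsets of $M^+$ as $k\to+\infty$. For $x\in M^+\cap M^b$ we thus have $x=\sigma^k(\sigma^{-k}x)\to0$, so $x=0$.

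Now let $x\in M$. Put $O=\mathcal B[[\lambda^{-1}]]$, and let the skew polynomial ring $O[s]$, with $sf=(Ef)s$, act on $M$ by $s=\sigma$. Some $p\in O[s]$ with nonzero reduction $\bar p$ modulo $\lambda^{-1}$ annihilates $x$. Write $\bar p=\bar f_1s^m=s^m\bar f_2$, where $\bar f_1$ and $\bar f_2$ have nonzero constant terms.

The element $\bar f_1$ is invertible modulo the two-sided ideal $(s^m)$. Hence every element of $\mathcal B[s]$ of degree at most $\deg p$ has the form $\bar f_1\beta+\alpha s^m$, with $\deg\beta<m$ and $\deg\alpha\le\deg p-m$. The first factorization of $\bar p$ therefore lifts order by order in $\lambda^{-1}$, and by symmetry so does the second:
$$p=f_1g_1=g_2f_2,\qquad f_j\equiv\bar f_j,\quad g_j\equiv s^m \pmod{\lambda^{-1}},$$
with $g_j$ monic of degree $m$.

The vector $y=f_2x$ is annihilated by $g_2$. So the $O$-span $L$ of $y,\dots,\sigma^{m-1}y$ satisfies $\sigma L\subseteq L$ and $\sigma^mL\subseteq\lambda^{-1}L$. Hence $y\in M^+$.

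The vector $z=g_1x$ is annihilated by $f_1$, whose constant term is a unit of $O$. So the $O$-span of the $\sigma^jz$, $0\le j<\deg f_1$, is stable under $\sigma^{-1}$. Hence $z\in M^b$.

Finally, $O[s]/(O[s]f_2+O[s]g_1)$ is a finitely generated $O$-module whose reduction modulo $\lambda^{-1}$ is zero. It vanishes by Nakayama's lemma. Therefore $x\in O[s]y+O[s]z\subseteq M^++M^b$. $\square$

We write $X=X^-+X^0+X^+$ for the resulting decomposition of $X\in\mathfrak g_F$. If $\Gamma$ is stationary, then $|\langle\Gamma,X\rangle|=|\langle\Gamma,\sigma^kX\rangle|$ for all $k$. Thus $\langle\Gamma,X^\pm\rangle=0$, that is,
$$\langle\Gamma,X\rangle=\langle\Gamma,X^0\rangle. \tag{2.3}$$

### 2.1 The identity

The following consequence of locality takes the place of the multiplier and the uniqueness hypothesis.

**Lemma 2.2.** *Let $\Gamma$ be a stationary solution. Fix $i$, and put $t_k=\sigma^{-k}T_{i,k}$ and $x_k=\theta_i^--\sum_{j\le k}t_j$. Then*
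$$\theta_i^0\cdot\Gamma=0,\qquad\sigma^{-k}\partial_{i,k}\Gamma=x_k\cdot\Gamma\quad(k\in\mathbb Z).$$

*Proof.* Let $y_k=\sigma^{-k}\partial_{i,k}\Gamma$. By (2.2), $y_k=y_{k-1}-t_k\cdot\Gamma$. So $y_k$ has a fixed value $y_+$ for $k\gg0$ and a fixed value $y_-$ for $k\ll0$, and
$$y_--y_+=\theta_i\cdot\Gamma .$$
By (1.1), $\sigma^ky_k\to0$ as $k\to\pm\infty$, which means that $y_\pm\in(\mathfrak g_F^*)^\pm$.

The linear map $X\mapsto X\cdot\Gamma$ commutes with $\sigma$, so it respects the decompositions of Lemma 2.1. Comparing components gives $\theta_i^0\cdot\Gamma=0$ and $y_-=\theta_i^-\cdot\Gamma$. The recursion then yields $y_k=x_k\cdot\Gamma$. $\square$

In particular, every $\partial_{j,k}\Gamma$ lies in $\mathfrak g_F\cdot\Gamma$. By (2.1), for all $X\in\mathfrak g_F$ and all $i,j,k$,
$$\langle X\cdot\Gamma,\theta_i^0\rangle=0,\qquad\langle\partial_{j,k}\Gamma,\theta_i^0\rangle=0. \tag{2.4}$$

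**Theorem 2.1** (The discrete variational identity on an arbitrary Lie algebra). *Every stationary solution $\Gamma$ satisfies, for $1\le i\le q$,*
$$\frac{\delta}{\delta u_i}\sum_n\langle\Gamma,U^{-1}U_\lambda\rangle=\langle\Gamma,\partial_\lambda(\theta_i^0)\rangle=\partial_\lambda\langle\Gamma,\theta_i\rangle-\langle\Gamma_\lambda,\theta_i^0\rangle. \tag{2.5}$$
*Moreover, the vector $\omega$ with components $\omega_i=\langle\Gamma,\theta_i\rangle$ satisfies the Helmholtz condition $\omega'=\omega'^\dagger$.*

*Proof.* The second equality in (2.5) follows from (2.3). For the first, keep the notation of Lemma 2.2, and put $\eta_k=\sigma^{-k}\eta$ and $Z_k=\sigma^{-k}\Gamma_\lambda$. By (2.2),
$$Z_{k-1}-Z_k=\eta_k\cdot\Gamma. \tag{2.6}$$
Direct differentiation gives $\partial_{i,k}\eta=\partial_\lambda T_{i,k}+[\eta,T_{i,k}]$. Hence $E^{-k}\partial_{i,k}\langle\Gamma,\eta\rangle$ is a sum of three terms. By Lemma 2.2, (2.1) and (2.6), they are
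$$\begin{aligned}
E^{-k}\langle\partial_{i,k}\Gamma,\eta\rangle&=\langle x_k\cdot\Gamma,\eta_k\rangle=\langle Z_k-Z_{k-1},x_k\rangle,\\
E^{-k}\langle\Gamma,\partial_\lambda T_{i,k}\rangle&=\partial_\lambda\langle\Gamma,t_k\rangle-\langle Z_k,t_k\rangle,\\
E^{-k}\langle\Gamma,[\eta,T_{i,k}]\rangle&=-\langle\eta_k\cdot\Gamma,t_k\rangle=\langle Z_k-Z_{k-1},t_k\rangle .
\end{aligned}$$
Since $x_k+t_k=x_{k-1}$, we obtain
$$E^{-k}\partial_{i,k}\langle\Gamma,\eta\rangle=\partial_\lambda\langle\Gamma,t_k\rangle+\langle Z_k,x_k\rangle-\langle Z_{k-1},x_{k-1}\rangle. \tag{2.7}$$

Sum (2.7) over $k$. The last two terms telescope, with $x_k=\theta_i^-$ for $k\ll0$ and $x_k=-\theta_i^+-\theta_i^0$ for $k\gg0$. We have
$$|\langle Z_k,\theta_i^\pm\rangle|=|\langle\Gamma_\lambda,\sigma^k\theta_i^\pm\rangle|\to0\quad\text{as }k\to\pm\infty .$$
By (2.6) and (2.4), $\langle Z_k,\theta_i^0\rangle$ does not depend on $k$, so it equals $\langle\Gamma_\lambda,\theta_i^0\rangle$. This proves (2.5).

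For the last assertion, adjoin new variables $v_j^{(k)}$ to $\mathcal B$. This does not change the three components of $\theta_i$. The derivation $\partial=\sum_{j,k}v_j^{(k)}\partial_{j,k}$ commutes with $E$ and with every $\partial_{i,k}$, and $U^{-1}\partial U$ lies in the extended $\mathfrak g_F$. These are the only properties of $\partial_\lambda$ used above. Hence
$$\frac{\delta}{\delta u_i}\sum_n\langle\Gamma,U^{-1}\partial U\rangle=\partial\omega_i-\langle\partial\Gamma,\theta_i^0\rangle=\omega_i'[v],$$
by (2.4). The density on the left equals $\omega^Tv$ modulo total differences, so the left side is $(\omega'^\dagger v)_i$. $\square$

### 2.2 A criterion and formulas for the constant $\gamma$

For $\gamma\in\mathbb K$, we call
$$\frac{\delta}{\delta u_i}\sum_n\langle\Gamma,U^{-1}U_\lambda\rangle=\Bigl(\partial_\lambda+\frac\gamma\lambda\Bigr)\langle\Gamma,\theta_i\rangle,\qquad1\le i\le q, \tag{2.8}$$
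the *classical identity*. For $\gamma\in\mathbb C$, the operator on the right is $\lambda^{-\gamma}\partial_\lambda\lambda^\gamma$. To express homogeneity, give $\lambda$ rank $1$ and $u_j$ rank $r_j$, and put
$$\mathcal E=\lambda\partial_\lambda+\sum_{j,k}r_ju_j^{(k)}\partial_{j,k}.$$

**Theorem 2.2.** *A stationary solution $\Gamma$ satisfies (2.8) if and only if*
$$\langle\lambda\Gamma_\lambda+\gamma\Gamma,\theta_i^0\rangle=0,\qquad 1\le i\le q. \tag{2.9}$$
*In that case $\gamma=-\lambda\langle\Gamma_\lambda,\theta_i^0\rangle/\omega_i$ whenever $\omega_i\ne0$. Each of the following conditions implies (2.9).*

*(a) $\lambda\Gamma_\lambda+\gamma\Gamma\in\mathfrak g_F\cdot\Gamma$.*

*(b) $\mathcal E\Gamma=\rho\cdot\Gamma+r\Gamma$ for some $\rho\in\mathfrak g$ and $r\in\mathbb C$, and $\gamma=-r$.*

*(c) There are homogeneous polynomials $f_1,\dots,f_l$ on $\mathfrak g^*$, of degrees $d_j$, whose differentials at $\Gamma$ span $\{X\in\mathfrak g_F\mid X\cdot\Gamma=0\}$, and $(\lambda\partial_\lambda+\gamma d_j)f_j(\Gamma)=0$ for all $j$.*

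*Proof.* Subtracting (2.5) from (2.8) and using (2.3) gives the criterion and the formula for $\gamma$. Case (a) follows from (2.4). So does case (b), since there
$$\lambda\Gamma_\lambda-r\Gamma=\rho\cdot\Gamma-\sum_{j,k}r_ju_j^{(k)}\partial_{j,k}\Gamma .$$
In case (c), Lemma 2.2 shows that $\theta_i^0$ is an $F$-linear combination of the $df_j(\Gamma)$. The chain rule and Euler's formula give
$$\langle\lambda\Gamma_\lambda+\gamma\Gamma,df_j(\Gamma)\rangle=(\lambda\partial_\lambda+\gamma d_j)f_j(\Gamma)=0.\qquad\square$$

Case (b) says that a solution which is homogeneous for an inner grading satisfies the classical identity, with $\gamma$ equal to minus its rank. No uniqueness is needed.

In case (c), $\gamma=-(\lambda/d_j)\,\partial_\lambda\ln f_j(\Gamma)$ whenever $d_jf_j(\Gamma)\ne0$. This extends the quadratic formula of [6] to Casimir polynomials of any degree.

If $\gamma\in\mathbb C$ and $\omega=\sum_m\omega_{[m]}\lambda^{-m}$, the classical identity exhibits $(\gamma-m)\omega_{[m]}$ as a gradient. It says nothing about the coefficient with $m=\gamma$. By Theorem 2.1, that coefficient also satisfies the Helmholtz condition.

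## 3 Invariant bilinear forms

In this section $U\in G(F)$, where $G$ is a connected algebraic matrix group with Lie algebra $\mathfrak g$. This includes the group of units of any unital matrix algebra. The proof in [6] needs invariance under multiplication. Once the identity is written in terms of $W$, invariance under the Lie bracket is enough.

**Theorem 3.1.** *Let $B$ be a bilinear form on $\mathfrak g$, possibly degenerate or non-symmetric, with $B(X,[Y,Z])=B([X,Y],Z)$. If $W\in\mathfrak g_F$ solves (1.3), then $\Gamma=B(W,\cdot)$ is a stationary solution, and*
$$\frac{\delta}{\delta u_i}\sum_nB(W,U^{-1}U_\lambda)=\partial_\lambda B(W,\theta_i)-B(W_\lambda,\theta_i^0). \tag{3.1}$$
*If $\mathcal EW=[\rho,W]+rW$ with $\rho\in\mathfrak g$, the right side equals $\lambda^{r}\partial_\lambda\lambda^{-r}B(W,\theta_i)$.*

*Proof.* The map $W\mapsto B(W,\cdot)$ intertwines the adjoint and coadjoint actions of $\mathfrak g$. Since $G$ is connected, it intertwines those of $G$, and so it commutes with $\sigma$. Now apply Theorems 2.1 and 2.2(b). $\square$

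If $B$ is invariant under multiplication, then $B(W,U^{-1}X)=B(V,X)$. For $U=U(u,\lambda)$, the classical identity (2.8) is then exactly (1.4).

For the trace form, the correction term in (3.1) has a closed expression.

**Theorem 3.2.** *Let $\mathfrak g=\mathrm{gl}(N)$ and $B(X,Y)=\operatorname{tr}(XY)$. Let $W$ solve (1.3), with distinct eigenvalues $c_j$ and projectors $\Pi_j$ onto its generalized eigenspaces. Then $Z=\sum_j(\partial_\lambda c_j)\Pi_j$ solves (1.3), and*
$$\operatorname{tr}(W_\lambda\theta_i^0)=\operatorname{tr}(Z\theta_i).$$
*In particular, the classical identity holds if $\lambda\partial_\lambda c_j+\gamma c_j=0$ for all $j$.*

*Proof.* By (1.3), the characteristic polynomial $\prod_j(x-c_j)^{m_j}$ of $W$ lies in $\mathbb K[x]$. Let $p$ be the polynomial of degree less than $N$ with $p\equiv\partial_\lambda c_j$ modulo $(x-c_j)^{m_j}$ for all $j$. It is Galois invariant, so $p\in\mathbb K[x]$. Hence $Z=p(W)$ solves (1.3).

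Over an algebraic extension of $F$, write $W=PCP^{-1}$ with $C$ in Jordan form. Then $W_\lambda=Z+[P_\lambda P^{-1},W]$. Lemma 2.2 gives $[\theta_i^0,W]=0$, and the formula follows from (2.3).

Under the last hypothesis, $\lambda Z+\gamma W$ is a nilpotent polynomial in $W$. It commutes with $\theta_i^0$, so their product has trace zero. This is (2.9). $\square$

Thus on $\mathrm{gl}(N)$ the correction always comes from another solution. On general algebras it need not.

**Example.** Let $\mathfrak g$ be the exterior algebra on $\xi_1,\xi_2,\xi_3$, realized by $8\times8$ matrices, with the ordinary commutator. Let $B(X,Y)$ be the coefficient of $\xi_1\xi_2\xi_3$ in $XY$. This form is non-degenerate, symmetric and invariant under multiplication. Take
$$W=\xi_1+\lambda\xi_2,\qquad U=(1+u_1W)(1+u_2\xi_2\xi_3+u_3\xi_3\xi_1).$$
Even elements are central and $W^2=0$. So $W$ solves (1.3), and
$$U^{-1}U_\lambda=u_1\xi_2-u_1^2\xi_1\xi_2,\qquad(\theta_1,\theta_2,\theta_3)=(W,\ \xi_2\xi_3,\ \xi_3\xi_1).$$
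Hence $B(W,U^{-1}U_\lambda)=0$ and $\omega=(0,1,\lambda)^T$. The classical identity would require both $\gamma=0$ and $1+\gamma=0$, so it fails for every $\gamma\in\mathbb K$.

On the other hand, $\sigma X=EX+u_1[EX,W]$. All orbits of $\sigma$ are bounded, so $\theta_i^0=\theta_i$. The corrections $B(W_\lambda,\theta_i)$ are $0,0,1$, in agreement with (3.1).

Now let $Z=Z_0+\dots+Z_3$ be any solution of (1.3), split by exterior degree. Then $DZ_0=DZ_1=DZ_3=0$ and $DZ_2=-2u_1Z_1W$. Since $u_1$ is not a total difference, $Z_1W=0$. So $Z$ has coefficients in $\mathbb K$, and $Z_1\in\mathbb KW$. It follows that $B(Z,\theta_3)=\lambda B(Z,\theta_2)$. No solution therefore reproduces the corrections $0,0,1$.

Finally, give $\xi_1,\xi_2,\xi_3$ the ranks $\frac54,\frac14,\frac14$, and $u_1,u_2,u_3$ the ranks $-\frac54,-\frac12,-\frac32$. Then $U$ and $W$ are homogeneous. For each $j\in\mathbb Z$, the only local solutions of rank $\frac54+j$ are the constant multiples of $\lambda^jW$. So homogeneity, together with uniqueness of local solutions in these ranks, does not imply (1.4). The example also shows that the grading in Theorem 2.2(b) cannot be an arbitrary outer one.

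## 4 Application to the Volterra lattice hierarchy

### 4.1 The hierarchy over a commutative algebra

Let $A$ be a finite-dimensional commutative associative unital $\mathbb C$-algebra, and let $u$ range over its units. The Lie algebra $\mathfrak g=\mathrm{gl}(2,A)$ is the semi-direct sum of $\mathrm{gl}(2,A/\operatorname{rad}A)$ and a nilpotent ideal. Following the scalar case in [6], take
$$U=\begin{bmatrix}1&u\\ \lambda^{-1}&0\end{bmatrix},\qquad W=\begin{bmatrix}a&b\\c&-a\end{bmatrix},\qquad b=u(a^{(1)}+a),\quad c=\lambda^{-1}(a+a^{(-1)}).$$
The conditions $a=\sum_{m\ge0}a_m\lambda^{-m}$, $a_0=\frac12$ and $a^2+bc=\frac14$ determine $a_m$ recursively as a homogeneous polynomial of degree $m$ in the $u^{(k)}$. For instance, $a_1=-u$. Since
$$0=D(a^2+bc)=(a^{(1)}+a)(a^{(1)}-a+\lambda^{-1}b^{(1)}-uc),$$
the $(1,1)$ entry of (1.3) holds. The other entries hold by the choice of $b$ and $c$. The associated hierarchy is
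$$u_{t_m}=u\bigl(a_{m+1}^{(1)}-a_{m+1}^{(-1)}\bigr),\qquad m\ge0, \tag{4.1}$$
and its first member is
$$u_t=K(u)=u(u^{(-1)}-u^{(1)}). \tag{4.2}$$

For any $\ell\in A^*$, the form $B(X,Y)=\ell(\operatorname{tr}XY)$ is invariant, although it may be degenerate. With $u$ of rank $1$ we have $\mathcal EW=[\operatorname{diag}(1,0),W]$, so Theorem 3.1 gives $\gamma=0$. Using
$$\operatorname{tr}(WU^{-1}U_\lambda)=\lambda^{-1}a^{(1)},\qquad\operatorname{tr}(WU^{-1}U'[v])=-u^{-1}av,$$
and comparing powers of $\lambda$, we find
$$\frac{\delta\mathcal H_m^\ell}{\delta u}=-\ell(u^{-1}a_{m+1}\,\cdot\,),\qquad\mathcal H_m^\ell=-\sum_n\frac{\ell(a_{m+1})}{m+1}. \tag{4.3}$$
Here gradients take values in $A^*$.

The couplings of [6] correspond to $A=\mathbb C[\varepsilon]/(\varepsilon^2)$, with $\ell$ the coefficient of $\varepsilon$. There $B(W,W)=\ell(\frac12)=0$, so the quadratic formula does not determine $\gamma$. The argument above justifies the value $\gamma=0$ used in [6].

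### 4.2 Integrable couplings and the existence of Hamiltonian structures

Formula (4.3) holds for every $A$ and $\ell$. Non-degeneracy enters only through the Hamiltonian operator, and there it is unavoidable.

Recall that $A$ is *Frobenius* if $\ell(xy)$ is non-degenerate for some $\ell$, or equivalently if $A^*\cong A$ as $A$-modules. That Hamiltonian structures lift to Frobenius algebras is known from the work of Strachan and Zuo [14]. The new part of the next theorem is the converse. Its proof uses the formal series technique of the symmetry approach [8].

**Theorem 4.1.** *The following are equivalent:*

*(i) $A$ is Frobenius;*

*(ii) all systems (4.1) are Hamiltonian with respect to one operator;*

*(iii) the system (4.2) is Hamiltonian.*

*Proof.* Assume (i). Let $S:A^*\to A$ be the inverse of $x\mapsto\ell(x\,\cdot\,)$. It is symmetric and $A$-linear. Put $J=u(E^{-1}-E)uS$. In the local coordinate $\ln u$ this operator becomes $(E^{-1}-E)S$, which is skew-symmetric with constant coefficients, and hence Hamiltonian. By (4.3), $J\,\delta\mathcal H^\ell_m/\delta u$ is the right side of (4.1). So (i) implies (ii), and (ii) clearly implies (iii).

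Assume (iii), with Hamiltonian operator $J$. For $x\in A$, let $x^T$ denote the transpose of multiplication by $x$, acting on $A^*$. Write $J=uQu^T$. Since $K'=u^{-1}K+u(E^{-1}-E)$, equation (1.2) becomes
$$Q_t=LQ+QL^\dagger,\qquad L=(E^{-1}-E)u,\quad L^\dagger=u^T(E-E^{-1}). \tag{4.4}$$
We determine all formal solutions $Q=\sum_{k\le m}Q_kE^k$ with $Q_k\in\operatorname{Hom}(A^*,A)\otimes\mathcal B$.

*Step 1: scalar solutions of every order.* Let $A=\mathbb C$. Then $P_1=E^{-1}-E$ solves (4.4). Put $\mathcal N=u^{(1)}E-uE^{-1}$ and $h=u-u^{(1)}$. Expansion gives
$$(1-E)u(1+E^{-1})=h-\mathcal N,\qquad(1+E)u(1-E^{-1})=h+\mathcal N,\qquad\mathcal N_t=h\mathcal N+\mathcal Nh .$$
Since $E^{-1}-E=(1+E^{-1})(1-E)$ and $E-E^{-1}=(1-E^{-1})(1+E)$, it follows that $P_2=(1+E^{-1})\mathcal N(1+E)$ also solves (4.4). These are the two familiar Volterra structures.

The series $R=P_2P_1^{-1}=-u^{(1)}E+\cdots$ therefore satisfies $R_t=[L,R]$. Hence
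$$P_m=R^{m-1}P_1=p_mE^m+\cdots,\qquad m\in\mathbb Z,$$
solves (4.4). Its coefficients are Laurent polynomials in the $u^{(k)}$, and $p_m$ is a monomial up to sign. We may thus substitute $A$-valued variables, and $p_m$ remains invertible. If $S:A^*\to A$ is constant and $A$-linear, then $Su^T=uS$, so $P_mS$ solves (4.4).

*Step 2: the leading coefficient.* For a solution $Q$ of order at most $m$, the coefficient of $E^{m+1}$ in (4.4) gives
$$u^{(1)}(EQ_m)=Q_m(u^{(m)})^T .$$
In particular, $u^{(1)}Ep_m=p_mu^{(m)}$. Writing $Q_m=Sp_m^T$, we obtain
$$u^{(1)}(ES)=S(u^{(1)})^T. \tag{4.5}$$

Suppose that $S$ is not constant. Let $\alpha\le\beta$ be the least and greatest shifts of $u$ on which it depends. If $\beta\ge1$, solving (4.5) for $ES$ shows that $ES$ does not depend on $u^{(\beta+1)}$, which is false. Hence $\alpha\le\beta\le0$. Solving (4.5) for $S$ now shows that $S$ does not depend on $u^{(\alpha)}$, which is also false.

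So $S$ is constant. The units span $A$, so (4.5) says that $S$ is $A$-linear.

*Step 3: all solutions.* By Steps 1 and 2, $Q-P_mS$ is a solution of order at most $m-1$. Repeating the argument gives
$$Q=\sum_{j\le m}P_jS_j,\qquad S_j\in\operatorname{Hom}_A(A^*,A), \tag{4.6}$$
where each power of $E$ receives finitely many contributions. Let $I$ be the ideal of $A$ spanned by the images of all $A$-linear maps $A^*\to A$. By (4.6), all coefficients of $J$ take values in $I$. So does $K=J\,\delta\mathcal H/\delta u$. But $K$ takes invertible values, and therefore $I=A$.

Decompose $A$ into local algebras $A_\nu$. Since $I=A$, for each $\nu$ there is an $A_\nu$-linear map $A_\nu^*\to A_\nu$ whose image is not contained in the maximal ideal. This map is onto, and hence bijective by dimension. Thus $A^*\cong A$, which is (i). $\square$

Ma and co-workers have asked whether the bi-integrable coupling
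$$u_t=K(u),\qquad v_t=K'(u)[v],\qquad w_t=K'(u)[w] \tag{4.7}$$
of a Hamiltonian equation has a Hamiltonian structure (see [15, 16]). We know of no earlier answer.

**Corollary 4.2.** *For the scalar Volterra lattice $K=u(u^{(-1)}-u^{(1)})$, the system (4.7) is not Hamiltonian.*

*Proof.* The system is (4.2) for the variable $u+\varepsilon_1v+\varepsilon_2w$ in $A=\mathbb C[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$. Any $\ell\in A^*$ annihilates some nonzero $x\in\operatorname{span}(\varepsilon_1,\varepsilon_2)$. Since $xA=\mathbb Cx$, we have $\ell(xA)=0$. So $A$ is not Frobenius. $\square$

The classification (4.6) holds for formal series, so it also covers nonlocal operators that expand in powers of $E^{-1}$ with local coefficients. For (4.7), every such operator satisfying (1.2) has zero first row.

## 5 Concluding remarks

For an invertible spectral matrix, locality of a stationary solution is enough to give the identity (2.5). The identities of [3, 6] are the cases singled out by (2.9). Homogeneity is one way to verify that condition, and bilinear forms are one way to produce solutions in $\mathfrak g_F^*$.

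The obstruction in Theorem 4.1 also applies to the $A$-valued KdV equation $u_t=u_{xxx}+6uu_x$, for operators whose coefficients depend only on $u$ and its derivatives. Let $\Phi=\partial_x^2+4u+2u_x\partial_x^{-1}$ be the scalar recursion operator. Its formal square root again satisfies $R_t=[K',R]$ (see [17, Ch. 5]). So $P_m=\Phi^{(m-1)/2}\partial_x$ is a monic solution of (1.2) of order $m$, with differential polynomial coefficients.

For $J=\sum_{k\le m}J_k\partial_x^k$, the coefficients of $\partial_x^{m+2}$ and $\partial_x^{m+1}$ in (1.2) give
$$(J_m)_x=0,\qquad(J_{m-1})_x=2(J_mu^T-uJ_m).$$
A nonzero linear function of $u$ is not a total derivative, so $J_m$ is constant and $A$-linear. Step 3 then applies unchanged. Hence (4.7) is not Hamiltonian for the KdV equation either.

Invertibility of $U$ cannot simply be omitted from Theorem 2.1. In $\mathbb C[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$, let $B(X,Y)$ be the coefficient of $\varepsilon_1\varepsilon_2$ in $XY$. Take $U=u_1\varepsilon_1+u_2\varepsilon_2$ and $V=u_1\varepsilon_1-u_2\varepsilon_2$. Then $(EV)(EU)=UV=0$, but $B(V,\partial U/\partial u)=(-u_2,u_1)^T$ violates the Helmholtz condition.

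Our proof of Theorem 2.1 uses the fact that $\mathcal B$ is a field, so it does not cover coefficients that are merely smooth. We have also not treated the continuous, super or color analogues of (2.5).
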